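\documentclass[a4paper, 11pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage{geometry}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor={blue!70!black}, citecolor={green!70!black}]{hyperref}
\usepackage[capitalise, nameinlink, noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\renewcommand{\emptyset}{\varnothing}

\DeclareMathOperator{\BG}{\textup{\textsf{B}}}
\DeclareMathOperator{\dist}{dist}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
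\newcommand{\R}{\mathbb{R}}
\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}


\begin{document}
\title[An elementary proof of non-locality]{An elementary proof that chromatic number is not tournament-local}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Gir\~{a}o, Hendrey, Illingworth, Lehner, Michel, Savery, and Steiner refuted a conjecture of Scott and Seymour by finding a $\chi$-chromatic graph and a tournament on a common set of $N$ vertices such that any $\frac{\log N}{2\chi^2}$ out-neighbourhoods together induce a bipartite graph. Their proof rests on Schrijver's strengthening of the Lov\'{a}sz--Kneser theorem. In this note we give a short proof of the same result from first principles. The graph lives on the surface of a cube, and the only tools are a parity count and a union bound.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A graph can have large chromatic number for no local reason, as the triangle-free graphs of Tutte~\cite{Des54} and Zykov~\cite{Zyk49} show. Tournaments behave differently. Settling a conjecture of Berger et al.~\cite{BCC13}, Harutyunyan, Le, Thomass\'{e}, and Wu~\cite{HLTW19} bounded the chromatic number\footnote{For a tournament, this is the least number of transitive subtournaments needed to cover the vertices.} of a tournament in terms of the chromatic numbers of its out-neighbourhoods. Scott and Seymour~\cite{SS16} proposed that these out-neighbourhoods should also control every graph on the vertices of the tournament.

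\begin{conjecture}[Scott and Seymour]\label{conj:SS}
    If a graph $G$ and a tournament $T$ share a vertex set, then $\chi(G)$ is bounded by a function of $\max_v \chi(G[N_T^+(v)])$.
\end{conjecture}

Gir\~{a}o, Hendrey, Illingworth, Lehner, Michel, Savery, and Steiner~\cite{GHI24} showed that this fails even for unions of logarithmically many out-neighbourhoods.\footnote{We write $N_T^+(U)$ for $\bigcup_{u \in U} N_T^+(u)$. Logarithms are to base $2$; the theorem with natural logarithms follows.}

\begin{theorem}[Gir\~{a}o et al.]\label{thm:main}
    Let $\chi$ be a positive integer. For infinitely many $N$, some $N$-element set carries a graph $G$ of chromatic number $\chi$ and a tournament $T$ such that $G[N_T^+(U)]$ is bipartite whenever $\abs{U} \le \frac{\log N}{2\chi^2}$.
\end{theorem}

The only earlier proof that we know is the one in~\cite{GHI24}. There $G$ is a Schrijver graph, and its chromatic number is supplied by Schrijver's theorem~\cite{Sch78}. That theorem is in turn derived from the Borsuk--Ulam theorem and a refinement of Gale's lemma (see~\cite{Mat03}), or from Tucker's lemma~\cite{Zie02,Meu11}. A recent counterexample to a related conjecture, due to Chen, van der Holst, and Wang~\cite{CHW26}, likewise appeals to the Borsuk--Ulam theorem or Tucker's lemma.

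The purpose of this note is to prove \cref{thm:main} without quoting any result. We take $G$ to be a grid on the surface of a cube, with nearly opposite points joined. Two remarks explain how the argument relates to earlier work.
\begin{itemize}[noitemsep]
    \item The simplification comes from the choice of graph. Its chromatic number is bounded by a direct parity count, so Kneser graphs, Schrijver's theorem, and the results behind it are not needed. Nor is the encoding of stable sets by their gaps in~\cite{GHI24}: the number of vertices, the tournament, and the $2$-colourings are all read off from the coordinates.
    \item The idea of orienting $T$ by means of a smaller tournament with large domination number is taken from~\cite{GHI24}, and the union bound that provides such a tournament is due to Erd\H{o}s~\cite{Erd63}. Our graph is a discrete version of the Borsuk graph of Erd\H{o}s and Hajnal~\cite{EH67}. The parity count is a streamlined form of an argument of Lusternik and Schnirelmann~\cite{LS30}; see Ivanov~\cite[Sec.~5]{Iva20} for a modern account.
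\end{itemize}

Our graph is triangle-free, as required for the applications to tournaments in~\cite{GHI24}. It also has maximum degree at most $3^\chi$, however large $N$ is.

The whole proof is in \cref{sec:proof}. In \cref{sec:BU}, which the proof does not use, we show that \cref{thm:main} implies the Borsuk--Ulam theorem by an elementary argument. This explains why something like the parity count should be expected in any proof.

\section{Proof of the main theorem}\label{sec:proof}

\noindent We begin with the graph.

\begin{definition}
    For an integer $d \ge 1$ and an odd integer $q \ge 3$, let $P \coloneqq \{\pm 1, \pm 3, \dotsc, \pm q\}$. The vertices of $\BG(d,q)$ are the points $x \in P^d$ with $\max_i \abs{x_i} = q$, and $x$ is adjacent to $y$ when $\abs{x_i + y_i} \le 2$ for every $i$.
\end{definition}

There are no loops, since $q \ge 3$. To bound the chromatic number, we split the surface of the cube into two opposite halves, one of which misses a colour, and repeat on their common boundary. Each step removes one dimension and one colour, and parity ensures that something is left at the end.

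\begin{lemma}\label{lem:chi}
    The graph $\BG(d,q)$ is not $d$-colourable.
\end{lemma}

\begin{proof}
    A \defn{$k$-cell} is a product $I_1 \times \dotsb \times I_d \subseteq P^d$ in which $k$ factors are pairs $\{a, a+2\}$ and the rest are singletons. It is \defn{central} if its first $k$ factors all equal $\{-1,1\}$. For a family $\cA$ of $k$-cells, let $\partial \cA$ be the family of $(k-1)$-cells lying in an odd number of members of $\cA$ (empty if $k = 0$). Then $\partial$ is additive modulo $2$, and $\partial \partial \cA = \emptyset$ because, within a $k$-cell, each $(k-2)$-cell lies in exactly two $(k-1)$-cells. A minus sign denotes reflection in the origin.

    Suppose that $\BG(d,q)$ is properly coloured with $1, \dotsc, d$. For $k = d, \dotsc, 0$ we construct a family $\cA_k$ of $k$-cells such that
    \begin{enumerate}[noitemsep, label=(\roman*)]
        \item $\partial \cA_k = -\partial \cA_k$, and the cells of $\partial \cA_k$ consist of vertices of $\BG(d,q)$;
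        \item $\cA_k$ contains an odd number of central cells.
    \end{enumerate}
    Let $\cA_d$ consist of all $d$-cells. Exactly one is central, and $\partial \cA_d$ consists of the $(d-1)$-cells with a factor $\{q\}$ or $\{-q\}$, so (i) and (ii) hold.

    Given $\cA_k$ with $k \ge 1$, split $\partial \cA_k$ into pairs $\{C, -C\}$. Every vertex of $C$ is adjacent to every vertex of $-C$, so the two cells are distinct and at least one of them avoids colour $k$. Form $\cA_{k-1}$ by choosing from each pair one cell that avoids colour $k$. Since $\partial \cA_k$ is the disjoint union of $\cA_{k-1}$ and $-\cA_{k-1}$, the identity $\partial\partial \cA_k = \emptyset$ gives $\partial \cA_{k-1} = -\partial \cA_{k-1}$. Thus (i) holds.

    For (ii), call a $(k-1)$-cell \defn{positive} if it is central and its $k$th factor is $\{a\}$ with $a > 0$. Each pair $\{C,-C\}$ of central $(k-1)$-cells has one positive member, so $\cA_{k-1}$ has as many central cells as $\partial \cA_k$ has positive cells. A $k$-cell contains two central $(k-1)$-cells if its first $k-1$ factors equal $\{-1,1\}$, and none otherwise. The $k$th factors of these two have opposite signs exactly when the $k$-cell is central. Hence a central $k$-cell contains one positive cell, and any other $k$-cell contains zero or two. Summing over $\cA_k$ shows that $\partial \cA_k$ has an odd number of positive cells, which gives (ii).

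    By (ii), $\cA_0$ contains some $\{x\}$. The vertex $x$ lies in a cell of each of $\cA_0, \dotsc, \cA_{d-1}$, so it has none of the colours $1, \dotsc, d$, a contradiction.
\end{proof}

Call $\abs{x_1}, \dotsc, \abs{x_d}$ the \defn{labels} of a vertex $x$. We will make the out-neighbourhood of every small set miss a label, and then use that label as a threshold to define a $2$-colouring.

\begin{proof}[Proof of \cref{thm:main}]
    Edgeless graphs deal with $\chi = 1$, so assume $\chi \ge 2$. Let $m$ be large, and put $n \coloneqq 2^{2m-1}$, $q \coloneqq 2n - 1$, and $G \coloneqq \BG(\chi, q)$. The number $N$ of vertices satisfies $2n \le N \le (2n)^\chi = 2^{2m\chi}$.

    Fix a tournament on the $n$ labels $1, 3, \dotsc, q$ in which any $m$ labels are all beaten by some other label. One exists, since a uniformly random tournament fails with probability at most
    \begin{equation*}
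        n^m (1 - 2^{-m})^{n-m} \le \exp(2m^2 + 1 - 2^{m-1}) < 1.
    \end{equation*}
    Define $T$ on $V(G)$ by the rule
    \begin{equation*}
        x \to y \quad \text{if some label of $x$ beats every label of $y$,}
    \end{equation*}
    orienting all other pairs arbitrarily. The rule never demands both $x \to y$ and $y \to x$, as the two labels responsible would beat each other.

    Let $\abs{U} \le \frac{\log N}{2\chi^2} \le \frac{m}{\chi}$. The vertices of $U$ have at most $m$ labels between them, so some label $r$ beats all of these. A vertex with label $r$ beats every vertex of $U$, so no vertex of $N_T^+(U)$ has label $r$.

    Colour each $x \in N_T^+(U)$ by the sign of its first coordinate with $\abs{x_i} > r$. There is such a coordinate, because $q$ is a label of $x$ and $r$ is not. Let $x, y \in N_T^+(U)$ be adjacent. If $x_i > r$, then $x_i \ge r + 2$, so $y_i \le -r$ and hence $y_i < -r$. The same holds with the signs reversed, and with $x$ and $y$ exchanged. Thus $x$ and $y$ take their colours from the same coordinate, where they have opposite signs. So $G[N_T^+(U)]$ is bipartite.

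    Finally, $\chi(G) > \chi$ by Lemma~\ref{lem:chi}. Delete edges one at a time until the chromatic number is exactly $\chi$; bipartite subgraphs stay bipartite.
\end{proof}

The two further properties mentioned in the introduction are immediate. Each coordinate of a neighbour of $x$ has at most three possible values, so degrees are at most $3^\chi$. If $xyz$ were a triangle, then $2\abs{x_i} \le \abs{x_i + y_i} + \abs{y_i + z_i} + \abs{z_i + x_i} \le 6$ for all $i$, which is impossible for $q > 3$.

\section{The Borsuk--Ulam theorem}\label{sec:BU}

\noindent The Borsuk--Ulam theorem says that for $k \ge 1$ there is no continuous odd map $S^k \to S^{k-1}$. Equivalently, in any cover of $S^k$ by $k+1$ closed sets, some set contains two antipodal points (see~\cite[Sec.~2.1]{Mat03}).

A reader willing to quote it can replace the proof of Lemma~\ref{lem:chi} (for $d \ge 2$) by the following. Given a colouring with $1, \dotsc, d$, let $F_j$ be the set of points on the surface of $[-q,q]^d$ within $\ell_\infty$-distance $1$ of a vertex of colour $j$. These closed sets cover the surface, so one of them contains points $p$ and $-p$. The corresponding vertices are adjacent and have the same colour.

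We now go in the other direction and deduce the Borsuk--Ulam theorem from the statement of \cref{thm:main}. Fix $k \ge 1$, and let $G$ and $T$ be \emph{any} pair as in that theorem, with $\chi = 2k+2$ and $N$ large. Norms are Euclidean, and implicit constants do not depend on $N$.

First, $G$ has no short odd cycles. Let $s \coloneqq \floor{\frac{\log N}{2\chi^2}}$ and let $W$ be a non-empty set of fewer than $2^{s-1}$ vertices. Choose a vertex of $W$ that beats at least half of the others, pass to its in-neighbours in $W$, and repeat. This stops after at most $s - 1$ choices. The last vertex chosen has an in-neighbour in $T$, since otherwise $\chi(G) \le 3$. Adding this in-neighbour to the chosen vertices gives a set $U$ with $\abs{U} \le s$ and $W \subseteq N_T^+(U)$, so $G[W]$ is bipartite. Consequently, with $\rho \coloneqq \floor{N^{1/(3\chi^2)}}$, every ball in $G$ of radius at most $3\rho(\log N + 1)$ is bipartite.

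Next we apply standard ball growing (compare~\cite{Awe85}). Given $W \subseteq V(G)$ and $w \in W$, there is an integer $0 \le j \le \log N$ such that the ball of radius $3\rho(j+1)$ about $w$ contains at most twice as many vertices of $W$ as the ball of radius $3\rho j$. Keep the part of $W$ in the smaller ball, remove the larger ball from $W$, and repeat. The parts kept contain at least half of $W$ and are more than $3\rho$ apart, so the $\rho$-neighbourhood of their union is bipartite. Hence $V(G)$ is covered by $M \le \log N + 1$ sets $W_i$ with bipartite $\rho$-neighbourhoods. Define $\varphi \colon V(G) \to \R^M$ by
\begin{equation*}
    \varphi_i(x) \coloneqq \pm \max\{0, \rho - \dist(x, W_i)\},
\end{equation*}
with signs given by a $2$-colouring of the $\rho$-neighbourhood of $W_i$. Then $\norm{\varphi(x)} \ge \rho$ for each vertex $x$, while $\norm{\varphi(x) + \varphi(y)} \le \sqrt{M}$ for each edge $xy$.

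Now suppose there is a continuous odd map $S^k \to S^{k-1}$. Approximate it by a polynomial map, take the odd part, normalise, and extend radially. The result is an odd, norm-preserving, $\Lambda$-Lipschitz map $\R^{k+1} \to \R^k$, for some constant $\Lambda \ge 1$. Applying it to disjoint blocks of $k+1$ coordinates gives a map $\R^t \to \R^{t - \floor{t/(k+1)}}$ with the same three properties, for every $t > k$. Composing $\cO(\log M)$ of these gives an odd norm-preserving map $F \colon \R^M \to \R^k$ with Lipschitz constant $M^{\cO(1)}$ (use an inclusion if $M \le k$).

The map $\psi \coloneqq F \circ \varphi$ satisfies $\norm{\psi(x)} \ge \rho$ for each vertex $x$, and
\begin{equation*}
    \norm{\psi(x) + \psi(y)} \le (\log N)^{\cO(1)} < 2\rho/\sqrt{k}
\end{equation*}
for each edge $xy$. Colouring $x$ by the position and sign of a coordinate of $\psi(x)$ of largest absolute value is therefore proper. This uses at most $2k$ colours, contradicting $\chi(G) = 2k+2$.

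\section{Closing remarks}

\noindent The two factors of $\chi$ in \cref{thm:main} have separate origins in our proof: a vertex has up to $\chi$ labels, and $\log N$ is about $\chi \log n$. Gir\~{a}o et al.~\cite{GHI24} observed that, for large $\chi$ and $N$, some set of $\cO(\log(N)/\chi)$ vertices always has a non-bipartite out-neighbourhood, and asked whether this can be improved. Our construction does not narrow the gap. We end with the strongest form of their question that \cref{thm:main} allows.

\begin{question}
    Is there a constant $c$ such that the following holds whenever $\chi \ge 4$ and $N$ is large in terms of $\chi$? If a $\chi$-chromatic graph $G$ and a tournament $T$ share $N$ vertices, then $G[N_T^+(U)]$ contains an odd cycle for some $U$ with $\abs{U} \le c \log(N)/\chi^2$.
\end{question}

\end{document}
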